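\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\EV}{\mathsf{E}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A direct proof of pointwise and minimax asymptotic optimality of the weighted Shiryaev--Roberts procedure for general stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pergamenchtchikov and Tartakovsky showed that the weighted Shiryaev--Roberts procedure asymptotically minimizes moments of the detection delay, pointwise and in the minimax sense, under a bound on the local conditional probability of false alarm. The data may be dependent and the post-change parameter is unknown. Their proof places the class of admissible procedures between two Bayesian classes and takes its delay estimates from the asymptotic Bayesian theory. We prove the same theorem, under the same hypotheses, from three elementary inequalities, each established here in a few lines. The argument needs no prior on the change point, no martingale inequality, and no control of the running maximum of the log-likelihood ratio.
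\end{abstract}

\end{frontmatter}

\section{Introduction and notation}\label{sec:intro}

For dependent observations, exactly optimal change detection procedures are seldom available, and one looks for procedures that become optimal as false alarms become rare. Such results are known in Bayesian, pointwise and minimax settings; see, e.g., \cite{Lai98,PT18,PT19,PTS22,Tar19,Tar20,TV05}. This article concerns the main result of Pergamenchtchikov and Tartakovsky \cite[Theorem~5]{PT19}. It states that if the local probability of false alarm (PFA) is at most $\beta$, then the smallest possible $r$-th moment of the detection delay is asymptotically $(|\log\beta|/I_\theta)^r$, where $I_\theta$ is an information number. Moreover, the weighted Shiryaev--Roberts (WSR) procedure attains this value without knowing the post-change parameter $\theta$.

The model is as follows. Let $\Xb^n=(X_1,\dots,X_n)$ be the first $n$ observations and let $\Fc_n=\sigma(\Xb^n)$. The law of the data is $\Pb_\infty$ if there is no change. It is $\Pb_{\nu,\theta}$, with expectation $\EV_{\nu,\theta}$, if a change with parameter $\theta\in\Theta$ takes place just after time $\nu\in\{0,1,\dots\}$. With respect to a $\sigma$-finite measure, $\Xb^n$ has the densities
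\[
p_\infty(\Xb^n)=\prod_{i=1}^n\psi_i(X_i|\Xb^{i-1}),\qquad
p_{\nu,\theta}(\Xb^n)=\prod_{i=1}^{\min(\nu,n)}\psi_i(X_i|\Xb^{i-1})\prod_{i=\nu+1}^n f_{\theta,i}(X_i|\Xb^{i-1}).
\]
The conditional densities $\psi_i$ and $f_{\theta,i}$ are arbitrary, apart from joint measurability in all their arguments, and $f_{\theta,i}$ may depend on $\nu$. In particular, $\Pb_{\nu,\theta}=\Pb_\infty$ on $\Fc_\nu$. For $n>\nu$, the log-likelihood ratio (LLR) is
\[
Z_n^\nu(\theta)=\log\frac{p_{\nu,\theta}(\Xb^n)}{p_\infty(\Xb^n)}
=\sum_{i=\nu+1}^n\log\frac{f_{\theta,i}(X_i|\Xb^{i-1})}{\psi_i(X_i|\Xb^{i-1})},
\]
taken to be $+\infty$ where $p_\infty(\Xb^n)=0$. A detection procedure is an $(\Fc_n)$-stopping time $\tau$ with values in $\{1,2,\dots,\infty\}$.

The proof in \cite{PT19}, like that of its predecessor \cite{PT18} for known $\theta$, goes through a Bayesian problem. Two geometric priors are put on $\nu$, and the class of interest is shown to lie between the two resulting Bayesian classes. The lower bound for the delay, the asymptotics of the WSR risk, and a moment inequality are then taken from Tartakovsky \cite[Lemma~1, Theorem~3, and (A.25)]{Tar19}. We are not aware of a proof of the theorem that avoids this route.

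Here the Bayesian problem is removed altogether, and no result is imported. The lower bound uses only the first window of the false alarm constraint. It treats the event $\{\tau\le n\}$ as a test with fixed sample size $n$, so the LLR is needed at a single deterministic time. The upper bound is one tail sum, which is uniform in $\nu$ and therefore gives the pointwise and minimax statements together.

The ingredients are not new; the contribution is the observation that they suffice. Lower bounds by change of measure under constraints on false alarms in a window go back to Lai \cite{Lai98}. Lemma~\ref{lem:test} is the classical inequality behind the strong converse to Stein's lemma (see \cite[Chapter~4]{Han03}). For i.i.d.\ data, Huang and Veeravalli \cite{HV24} change the measure at a deterministic time in this way, and Saha and Ramdas \cite[Theorem~7.1]{SR26} give a similar pointwise lower bound under a global PFA constraint. Lemma~\ref{lem:pfa} is obtained in \cite{PT19} from Doob's inequality and holds for all e-detectors \cite{Ram26,SRR24}; we prove it by Wald's argument for error probabilities \cite{Wald47}. Lemma~\ref{lem:delay} is a variant of (A.25) in \cite{Tar19}. It rests on the same idea of keeping one term of the statistic and a small ball of parameters.

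Section~\ref{sec:PF} defines the procedure and lists the conditions on the model. Section~\ref{sec:bounds} proves the three inequalities. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:rem} collects by-products that the proof does not need.

\section{The detection procedure and the optimization problems}\label{sec:PF}

Put $\Gamma_{\delta,\theta}=\{u\in\Theta:|u-\theta|<\delta\}$. The weight $W$ is a probability measure on $\Theta$ with full support:

\medskip
\noindent $(\mathbf{C}_W)$ {\em $W(\Gamma_{\delta,\theta})>0$ for all $\delta>0$ and $\theta\in\Theta$.}
\medskip

\noindent This is assumed throughout. The WSR statistic and the WSR procedure with threshold $a$ are
\begin{equation}\label{eq:WSR}
R_n^W=\sum_{k=0}^{n-1}\int_\Theta e^{Z_n^k(u)}\dd W(u),\qquad
T_a=\inf\{n\ge1: R_n^W\ge e^a\},
\end{equation}
with $\inf\varnothing=\infty$. For $0<\beta<1$ and integers $\ell,m\ge1$, the admissible procedures form the class
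\begin{equation}\label{eq:class}
\Hc(\beta,\ell,m)=\Big\{\tau:\ \max_{1\le k\le \ell}\Pb_\infty(\tau<k+m\,|\,\tau\ge k)\le\beta\Big\}.
\end{equation}
The risk of order $s>0$ is
\[
\Rc^s_{\nu,\theta}(\tau)=\EV_{\nu,\theta}\big[(\tau-\nu)^s\,|\,\tau>\nu\big].
\]
The pointwise problem is to minimize this risk over the class \eqref{eq:class} for given $\nu$ and $\theta$. The minimax problem is to minimize its maximum over $0\le\nu\le\ell+m$, where any $\nu$ with $\Pb_\infty(\tau>\nu)=0$ is left out.

The conditions of \cite{PT19} on the model involve a positive continuous function $\theta\mapsto I_\theta$ and a number $r\ge1$. Write
\[
q_n(\varepsilon,\delta,\theta)=\sup_{\nu\ge0}\,\Pb_{\nu,\theta}\Big(\inf_{u\in\Gamma_{\delta,\theta}}Z^\nu_{\nu+n}(u)<n(I_\theta-\varepsilon)\Big),\qquad
\Upsilon_r(\varepsilon,\delta,\theta)=\sum_{n=1}^\infty n^{r-1}q_n(\varepsilon,\delta,\theta).
\]

\noindent $(\Ab_1)$ {\em For all $\nu\ge0$, $\theta\in\Theta$ and $\varepsilon>0$,}
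\[
\lim_{N\to\infty}\Pb_{\nu,\theta}\Big(\max_{1\le n\le N}Z^\nu_{\nu+n}(\theta)\ge(1+\varepsilon)I_\theta N\Big)=0 .
\]

\noindent $(\Ab_2(r))$ {\em For all $\theta\in\Theta$ and $\varepsilon>0$, $\ \lim_{\delta\to0}\Upsilon_r(\varepsilon,\delta,\theta)<\infty$.}

\section{Non-asymptotic bounds}\label{sec:bounds}

The first inequality limits how early an arbitrary procedure can stop after a change.

\begin{lemma}\label{lem:test}
For every procedure $\tau$ and all $n>\nu\ge0$, $\theta\in\Theta$ and $c\in\mathbb{R}$,
\[
\Pb_{\nu,\theta}(\tau\le n)\le e^c\,\Pb_\infty(\tau\le n)+\Pb_{\nu,\theta}\big(Z_n^\nu(\theta)\ge c\big).
\]
\end{lemma}

\begin{proof}
On the event $\{\tau\le n,\ Z_n^\nu(\theta)<c\}\in\Fc_n$ we have $p_{\nu,\theta}(\Xb^n)\le e^cp_\infty(\Xb^n)$. Integrating shows that its $\Pb_{\nu,\theta}$-probability is at most $e^c\,\Pb_\infty(\tau\le n)$.
\end{proof}

The second inequality controls the false alarms of the WSR procedure.

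\begin{lemma}\label{lem:pfa}
For all $a\in\mathbb{R}$ and $n\ge1$, $\ \Pb_\infty(T_a\le n)\le ne^{-a}$.
\end{lemma}

\begin{proof}
On the event $\{T_a=j\}\in\Fc_j$ we have $e^ap_\infty(\Xb^j)\le\sum_{k<j}\int_\Theta p_{k,u}(\Xb^j)\dd W(u)$. Integrating over this event and summing over $j\le n$ gives
\[
e^a\,\Pb_\infty(T_a\le n)\le\sum_{k=0}^{n-1}\int_\Theta\Pb_{k,u}(k<T_a\le n)\dd W(u)\le n. \qedhere
\]
\end{proof}

The third inequality bounds the excess of the WSR delay over a deterministic time, uniformly in the threshold and the change point.

\begin{lemma}\label{lem:delay}
Let $a>0$, $\theta\in\Theta$, $0<\varepsilon<I_\theta$, $\delta>0$, and $M=\lceil(a+|\log W(\Gamma_{\delta,\theta})|)/(I_\theta-\varepsilon)\rceil$. Then, for every $\nu\ge0$, the variable $D=(T_a-\nu-M)^+$ satisfies
\[
\EV_{\nu,\theta}[D^r]\le r\,\Upsilon_r(\varepsilon,\delta,\theta).
\]
\end{lemma}

\begin{proof}
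Let $n\ge M$. Keep only the term $k=\nu$ and the parameters $u\in\Gamma_{\delta,\theta}$ in \eqref{eq:WSR}. On $\{T_a>\nu+n\}$ this gives
\[
\inf_{u\in\Gamma_{\delta,\theta}}Z^\nu_{\nu+n}(u)\le\log\frac{R^W_{\nu+n}}{W(\Gamma_{\delta,\theta})}<a+|\log W(\Gamma_{\delta,\theta})|\le n(I_\theta-\varepsilon),
\]
so $\Pb_{\nu,\theta}(T_a>\nu+n)\le q_n(\varepsilon,\delta,\theta)$. For $j\ge1$ and $n=M+j-1$ we have $\{D\ge j\}=\{T_a>\nu+n\}$ and $j^r-(j-1)^r\le rj^{r-1}\le rn^{r-1}$. Hence
\[
\EV_{\nu,\theta}[D^r]=\sum_{j\ge1}\big[j^r-(j-1)^r\big]\Pb_{\nu,\theta}(D\ge j)\le r\sum_{n\ge M}n^{r-1}q_n(\varepsilon,\delta,\theta). \qedhere
\]
\end{proof}

\section{Asymptotic optimality under the local PFA constraint}\label{sec:main}

We keep the window sizes and the threshold of \cite{PT19} exactly. All limits are taken as $\beta\to0$, and $L=|\log\beta|$. Let $\ell=\ell_\beta$, $m=m_\beta$, $k^*=\ell+m$, and $\Hc_\beta=\Hc(\beta,\ell,m)$. Let $\varrho_1,\check\delta\in(0,1)$ be functions of $\beta$ such that
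\begin{equation}\label{eq:rho}
\varrho_1+\check\delta\to0,\qquad |\log\varrho_1|+|\log\check\delta|=o(L).
\end{equation}
Put $\varrho_2=\check\delta\varrho_1$ and
\[
\alpha_1=\beta+(1-\varrho_1)^{m+1},\qquad
\alpha_2=\frac{\beta(1-\varrho_2)^{k^*}}{1+\beta},\qquad
a_\beta=\log\frac{1-\alpha_2}{\varrho_2\alpha_2}.
\]
The conditions on the windows are the following.

\medskip
\noindent $(\Hb_1)$ \ $|\log\alpha_1|\sim L$.

\medskip
\noindent $(\Hb_2)$ \ $|\log\alpha_2|\sim L$ {\em and} $\alpha_2\varrho_2k^*\to0$.

\begin{theorem}[{\cite[Theorem~5]{PT19}}]\label{th:main}
Under $(\Hb_1)$ and $(\Hb_2)$, the procedure $T_\beta=T_{a_\beta}$ lies in $\Hc_\beta$ for every $0<\beta<1$. If $(\Ab_1)$ and $(\Ab_2(r))$ also hold, then for all $0<s\le r$ and $\theta\in\Theta$,
\begin{equation}\label{eq:pointwise}
\inf_{\tau\in\Hc_\beta}\Rc^s_{\nu,\theta}(\tau)\sim\Big(\frac{|\log\beta|}{I_\theta}\Big)^s\sim\Rc^s_{\nu,\theta}(T_\beta)\quad\text{for every fixed }\nu\ge0,
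\end{equation}
and
\begin{equation}\label{eq:minimax}
\inf_{\tau\in\Hc_\beta}\,\max_{0\le\nu\le k^*}\Rc^s_{\nu,\theta}(\tau)\sim\Big(\frac{|\log\beta|}{I_\theta}\Big)^s\sim\max_{0\le\nu\le k^*}\Rc^s_{\nu,\theta}(T_\beta).
\end{equation}
\end{theorem}

\begin{proof}
The auxiliary parameters matter only through the three relations
\begin{equation}\label{eq:three}
m/L\to\infty,\qquad a_\beta\sim L,\qquad k^*e^{-a_\beta}\le\beta\quad\text{for all }0<\beta<1 .
\end{equation}
For the first, $(\Hb_1)$ and $\alpha_1<2$ force $\alpha_1\to0$. Thus $(m+1)|\log(1-\varrho_1)|\ge|\log\alpha_1|\sim L$ for small $\beta$, while $\varrho_1\to0$. The second is immediate from \eqref{eq:rho} and $(\Hb_2)$. For the third, $1-\alpha_2\ge1/(1+\beta)$ gives $k^*e^{-a_\beta}\le\beta\,k^*\varrho_2\,e^{-k^*\varrho_2}\le\beta$.

\smallskip
\emph{Lower bound.} Fix $\nu$, $\theta$ and $0<\varepsilon<1$, and let $N=\lfloor(1-\varepsilon)L/I_\theta\rfloor$. For small $\beta$ we have $\nu<\nu+N\le m$. Taking $k=1$ in \eqref{eq:class} then shows that $\Pb_\infty(\tau\le\nu+N)\le\beta$ for all $\tau\in\Hc_\beta$. Lemma~\ref{lem:test} with $c=(1+\varepsilon)I_\theta N\le(1-\varepsilon^2)L$ yields
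\begin{equation}\label{eq:early}
\sup_{\tau\in\Hc_\beta}\Pb_{\nu,\theta}(\tau\le\nu+N)\le\beta^{\varepsilon^2}+\Pb_{\nu,\theta}\big(Z^\nu_{\nu+N}(\theta)\ge(1+\varepsilon)I_\theta N\big),
\end{equation}
which tends to $0$ by $(\Ab_1)$. Since $\Rc^s_{\nu,\theta}(\tau)\ge N^s\,\Pb_{\nu,\theta}(\tau>\nu+N)$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:lower}
\inf_{\tau\in\Hc_\beta}\Rc^s_{\nu,\theta}(\tau)\ge(1+o(1))\,(L/I_\theta)^s .
\end{equation}

\emph{False alarms.} By Lemma~\ref{lem:pfa} and \eqref{eq:three},
\begin{equation}\label{eq:survive}
\Pb_\infty(T_\beta>k^*)\ge1-\beta .
\end{equation}
For $1\le k\le\ell$ it follows that $\Pb_\infty(T_\beta\ge k+m\,|\,T_\beta\ge k)\ge\Pb_\infty(T_\beta\ge k+m)\ge1-\beta$. Thus $T_\beta\in\Hc_\beta$.

\smallskip
\emph{Upper bound.} Fix $\theta$ and $0<\varepsilon<I_\theta$, and use $(\Ab_2(r))$ to fix $\delta>0$ with $\Upsilon_r(\varepsilon,\delta,\theta)<\infty$. Take $M$ and $D$ from Lemma~\ref{lem:delay} with $a=a_\beta>0$, so that $T_\beta-\nu\le M+D$. For $\nu\le k^*$, \eqref{eq:survive} gives $\Pb_{\nu,\theta}(T_\beta>\nu)=\Pb_\infty(T_\beta>\nu)\ge1-\beta$. Apply the Jensen and Minkowski inequalities under $\Pb_{\nu,\theta}(\,\cdot\,|\,T_\beta>\nu)$ to get
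\begin{equation}\label{eq:explicit}
\big[\Rc^s_{\nu,\theta}(T_\beta)\big]^{1/s}\le\big[\Rc^r_{\nu,\theta}(T_\beta)\big]^{1/r}\le M+\Big(\frac{r\,\Upsilon_r(\varepsilon,\delta,\theta)}{1-\beta}\Big)^{1/r}.
\end{equation}
The right-hand side does not depend on $\nu$ and equals $a_\beta/(I_\theta-\varepsilon)+O(1)$. Since $a_\beta\sim L$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:upper}
\max_{0\le\nu\le k^*}\Rc^s_{\nu,\theta}(T_\beta)\le(1+o(1))\,(L/I_\theta)^s .
\end{equation}

Because $T_\beta\in\Hc_\beta$ and $k^*\to\infty$, both risks in \eqref{eq:pointwise} lie, for small $\beta$, between the left-hand sides of \eqref{eq:lower} and \eqref{eq:upper}. So do both risks in \eqref{eq:minimax}, with $\nu=0$ in \eqref{eq:lower}. This proves the theorem.
\end{proof}

\section{Remarks}\label{sec:rem}

1. The proof works for any windows and threshold that satisfy \eqref{eq:three}. For instance, one may take $a_\beta=\log(k^*/\beta)$ if $m/L\to\infty$ and $\log k^*=o(L)$. For a given $\theta$, the requirement $m/L\to\infty$ can be weakened to
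\[
\liminf_{\beta\to0}\,k^*/L\ge1/I_\theta .
\]
Indeed, each time $j<k^*$ lies in one of the windows in \eqref{eq:class}, so $\Pb_\infty(\tau\le n)\le n\beta$ for $\tau\in\Hc_\beta$ and $n<k^*$. This only multiplies $\beta^{\varepsilon^2}$ in \eqref{eq:early} by $\nu+N=O(L)$. The weaker requirement is also necessary for \eqref{eq:pointwise}, since the constant procedure $\tau\equiv k^*$ belongs to $\Hc_\beta$.

\medskip
2. Optimality in the Bayesian class, an intermediate step in \cite{PT19}, follows by the same argument. The constraint there is $\sum_k\varrho(1-\varrho)^k\Pb_\infty(\tau\le k)\le\alpha$, where, as $\alpha\to0$, one assumes $\varrho\to0$, $|\log\varrho|=o(|\log\alpha|)$, $k^*\to\infty$ and $\alpha\varrho k^*\to0$. Keeping the terms $k\ge n$ gives $\Pb_\infty(\tau\le n)\le\alpha(1-\varrho)^{-n}$. With $L=|\log\alpha|$, the term $\beta^{\varepsilon^2}$ in \eqref{eq:early} therefore becomes $\alpha^{\varepsilon^2}(1-\varrho)^{-\nu-N}\to0$. By Lemma~\ref{lem:pfa}, the threshold $a=\log[(1-\varrho)/(\varrho\alpha)]\sim L$ meets the constraint, and $1-\beta$ in \eqref{eq:explicit} becomes $1-k^*e^{-a}\to1$.

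\medskip
3. The explicit bound \eqref{eq:explicit} also handles the worst parameter value. In addition to the hypotheses of Theorem~\ref{th:main}, let $\Theta_1\subseteq\Theta$ be compact and nonempty, and suppose that for each $\varepsilon>0$ there is a single $\delta>0$ with $\sup_{\theta\in\Theta_1}\Upsilon_r(\varepsilon,\delta,\theta)<\infty$. Cover $\Theta_1$ by finitely many balls of radius $\delta/2$ centered in $\Theta_1$. Every $\Gamma_{\delta,\theta}$ with $\theta\in\Theta_1$ contains one of them, so $\inf_{\theta\in\Theta_1}W(\Gamma_{\delta,\theta})>0$. Hence the $O(1)$ after \eqref{eq:explicit} is uniform on $\Theta_1$, where $I_\theta$ is bounded away from $0$ and $\infty$. Together with \eqref{eq:lower} at one point of $\Theta_1$, this gives
\begin{equation}\label{eq:double}
\inf_{\tau\in\Hc_\beta}\,\sup_{\theta\in\Theta_1}\,\max_{0\le\nu\le k^*}I_\theta^r\,\Rc^r_{\nu,\theta}(\tau)\sim L^r\sim\sup_{\theta\in\Theta_1}\,\max_{0\le\nu\le k^*}I_\theta^r\,\Rc^r_{\nu,\theta}(T_\beta).
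\end{equation}

Relation \eqref{eq:double} is the conclusion of \cite[Theorem~6]{PT19}. The hypothesis there is written as $\sup_{\theta\in\Theta_1}\lim_{\delta\to0}\Upsilon_r(\varepsilon,\delta,\theta)<\infty$, which lets $\delta$ depend on $\theta$. The following example shows that this is not enough.

Let $\Theta=\Theta_1$ consist of $\theta_0=0$ and $\theta_j=1/j$, $j\ge1$, and let the pre-change data be i.i.d.\ uniform on $[0,1)$. Let $g_j(x)$ be twice the $(j+1)$-th binary digit of $x$, and put $G_{j,n}=\prod_{i=1}^n g_j(x_i)$. Under $\theta_j$, let the first $n$ post-change observations be independent of the pre-change ones, with joint density $(G_{0,n}+G_{j,n})/2$. Then $Z^\nu_{\nu+n}(u)\le n\log2$ always. Also $\inf_{u\in\Gamma_{\delta,\theta}}Z^\nu_{\nu+n}(u)\ge(n-1)\log2$ holds $\Pb_{\nu,\theta}$-a.s.\ if $\theta=0$ or if $\Gamma_{\delta,\theta}=\{\theta\}$. So $(\Ab_1)$ and the hypothesis as written hold with $I_\theta\equiv\log2$.

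On the other hand, as $j\to\infty$, $\int_AG_{j,m}$ tends to the Lebesgue measure of $A$ for every Borel set $A\subseteq[0,1)^m$. This is clear for finite unions of dyadic cubes, and it extends by approximation because $G_{j,m}\le2^m$. Taking $A=\{\tau>m\}$ gives $\sup_\theta\Rc^r_{0,\theta}(\tau)\ge m^r(1-\beta)/2$ for every $\tau\in\Hc_\beta$. Since $m/L\to\infty$, \eqref{eq:double} fails. Theorem~\ref{th:main}, in which $\theta$ is fixed, is not affected.

\end{document}
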